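\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Einstein metrics on almost all flag manifolds]
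{Finiteness of homogeneous Einstein metrics on almost all flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real, complex or quaternionic flag manifold with any number of
blocks has finitely many invariant Einstein metrics up to scale, as conjectured
by B\"ohm, Wang and Ziller, provided that the block sizes avoid an algebraic set
of codimension two. The proof rests on a finiteness criterion, valid for all
compact homogeneous spaces with inequivalent isotropy summands, that involves
only the dimensions of the summands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact homogeneous space $G/H$, the Einstein condition for an invariant
metric is a system of algebraic equations. Its solutions are the critical points
of the scalar curvature among invariant metrics of fixed volume, and this
description underlies the existence theory of \cite{WZ86} and \cite{BWZ04}. When
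the irreducible summands of the isotropy representation are pairwise
inequivalent, there is one unknown and one equation for each summand. B\"ohm,
Wang and Ziller \cite{BWZ04} conjectured that such a system has only finitely
many real solutions, so that $G/H$ carries finitely many invariant Einstein
metrics up to scale.

Flag manifolds are the basic test case. A flag manifold with $k$ blocks has
$\binom k2$ isotropy summands. For $k=3$ the equations are well understood
\cite{Kim90,Arv93,LNF04}. To our knowledge, no finiteness theorem for general
block sizes has been available when $k$ is arbitrary.

We prove such a theorem for every $k$ (Theorem~\ref{thm:flags}). It is deduced
from a bound on the dimension of the solution set of an arbitrary space with
inequivalent summands (Theorem~\ref{thm:criterion}). The same bound applies to
the other classical spaces of maximal rank, and gives finiteness for general
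block sizes when there are at most three unitary factors
(Theorem~\ref{thm:classical}).

\subsection{The main results}

Let $G$ be a compact Lie group and $H$ a closed subgroup, with Lie algebras $\fg$
and $\fh$. Fix an invariant inner product $Q$ on $\fg$, and let $\fm$ be the
orthogonal complement of $\fh$.

\begin{assumption}\label{ass}
The space $M=G/H$ is connected, and $\fm=\fm_1\oplus\dots\oplus\fm_\ell$ is a sum
of pairwise inequivalent irreducible real representations of $H$.
\end{assumption}

Write $d_i=\dim\fm_i$. The invariant metrics are the sums
$g=\sum_i x_iQ|_{\fm_i}$ with $x_i>0$. The condition $\Ric(g)=g$ consists of
$\ell$ Laurent polynomial equations in $x$, recalled in \eqref{eq:ricci}. We call
their solution set $E(M)\subseteq(\CC^*)^\ell$ the \emph{Einstein variety}, and
put
\[
E_+(M)=E(M)\cap\RR_{>0}^\ell .
\]
The points of $E_+(M)$ are the homothety classes of non-flat invariant Einstein
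metrics. Flat metrics occur only when $M$ is a torus.

\begin{definition}\label{def:short}
A vector $v\in\ZZ^\ell$ is \emph{short} if $|v_i|\le 6^\ell$ for all $i$. It is a
\emph{short relation} of $M$ if moreover $\sum_i v_id_i=0$. We let
$L(M)\subseteq\QQ^\ell$ be the span of the short relations, and
$\rho(M)=\dim L(M)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that $M$ satisfies Assumption~\ref{ass}. Then
\[
\dim_\CC E(M)\le\rho(M),\qquad \dim_\RR E_+(M)\le\max\{\rho(M)-1,\,0\}.
\]
In particular, $E(M)$ is finite if $\rho(M)=0$, and $E_+(M)$ is finite if
$\rho(M)\le1$.
\end{theorem}

No hypothesis is made on the Lie bracket. For each $\ell$ we therefore obtain
finitely many rational subspaces of codimension two in $\QQ^\ell$, such that the
dimension vector of any space with infinitely many Einstein metrics lies in one
of them.

Let $\FF$ be $\RR$, $\CC$ or $\HH$, and let $U(n,\FF)$ be $O(n)$, $U(n)$ or
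$Sp(n)$ accordingly. For a vector $n=(n_1,\dots,n_k)$ of positive integers, set
\[
\Fl_\FF(n)=U(n_1+\dots+n_k,\FF)\big/\big(U(n_1,\FF)\times\dots\times U(n_k,\FF)\big).
\]
Our main result concerns these spaces.

\begin{theorem}\label{thm:flags}
Let $k\ge3$ and $\ell=\binom k2$. The following statements hold for all three
choices of $\FF$.
\begin{enumerate}
\item If $\sum_{i<j}v_{ij}n_in_j\ne0$ for every nonzero short vector
$v\in\ZZ^\ell$, then the Einstein equations of $\Fl_\FF(n)$ have finitely many
complex solutions.
\item There is a closed algebraic cone $Z_k\subseteq\CC^k$ of codimension at least
two, such that $\Fl_\FF(n)$ has finitely many invariant Einstein metrics up to
scale whenever $n\notin Z_k$.
\end{enumerate}
\end{theorem}

The cone $Z_k$ is given explicitly in Definition~\ref{def:Z}. Part~(2) covers the
general point of every hypersurface of block sizes, for example of $n_1=n_2$ or
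of $n_1n_2=n_3n_4$.

Orthogonal and symplectic groups also have subgroups with unitary factors.
Consider the two families
\begin{equation}\label{eq:families}
\frac{O(2\sum n_i+\sum m_a)}{\prod_{i=1}^rU(n_i)\times\prod_{a=1}^sO(m_a)},
\qquad
\frac{Sp(\sum n_i+\sum m_a)}{\prod_{i=1}^rU(n_i)\times\prod_{a=1}^sSp(m_a)},
\end{equation}
where the first numerator is replaced by its identity component if $s=0$.

\begin{theorem}\label{thm:classical}
Fix $r$, $s$ and one of the families \eqref{eq:families}. There is a nonzero
polynomial $P$ in $r+s$ variables such that every member $M$ of the family with
$P(n,m)\ne0$ satisfies
\[
\dim_\CC E(M)\le\max\{r(r-3)/2,\,0\}.
\]
In particular $E(M)$ is finite when $r\le3$, whatever the value of $s$.
\end{theorem}

Theorem~\ref{thm:flags} has the following numerical form.

\begin{corollary}\label{cor:count}
Fix $k\ge3$, and let $\ell=\binom k2$.
\begin{enumerate}
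\item Among the $X^k$ vectors $n\in\{1,\dots,X\}^k$, at most $O_k(X^{k-2})$ give a
flag manifold with infinitely many invariant Einstein metrics up to scale.
\item If $n_{j+1}\ge(6^\ell+1)\,n_j^2$ for all $j<k$, then $E(\Fl_\FF(n))$ is
finite.
\end{enumerate}
\end{corollary}

\begin{proof}
An affine variety of dimension $e$ has $O(X^e)$ integral points in a box of side
$X$, which gives~(1). For~(2), list the products as
$n_1n_2,\ n_1n_3,\ n_2n_3,\ n_1n_4,\dots$. Each is at least $6^\ell+1$ times its
predecessor, and so exceeds $6^\ell$ times the sum of all earlier ones. Hence
Theorem~\ref{thm:flags}(1) applies.
\end{proof}

\begin{remark}
We do not prove the conjecture for all spaces. Our results do not give finiteness
when many summands have the same dimension, as on the complete flag manifolds
$U(k)/T^k$. Nor do they give it for the families \eqref{eq:families} with
$r\ge4$.
\end{remark}

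\subsection{Idea of the proof and structure of the paper}

Section~\ref{sec:equations} recalls the Einstein equations. They imply that the
squared volume $\prod_ix_i^{d_i}$ is constant on each irreducible component of
$E(M)$, and that each component has degree at most $6^\ell$.

In Section~\ref{sec:components} we compactify a component and take the orders of
the coordinates along a boundary divisor. Since the volume is constant, these
orders form a relation among the $d_i$, and the degree bound makes the relation
short. The component is thus confined to a translate of a torus of dimension
$\rho(M)$. The signs in the Einstein equations prevent positive solutions from
filling such a translate. This proves Theorem~\ref{thm:criterion}.

The classical spaces are treated in Section~\ref{sec:proofs}. For a flag manifold
the short relations are quadrics in the block sizes. Outside codimension two,
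these quadrics either are proportional or share a linear factor. In the second
case $\rho(M)$ can be large, and we instead exhibit an Einstein equation with a
pole that cannot cancel. Appendix~\ref{app} collects the facts on isotropy
representations that are used.

\subsection{Other approaches}

Graev \cite{Gra06} introduced the Newton polytope of the scalar curvature and
used it to bound the number of isolated complex solutions. Bettiol and Friedman
\cite{BF25} made such a bound explicit in terms of $\ell$. They also related the
Einstein equations to maximum likelihood estimation, described a discriminant
whose nonvanishing implies finiteness, and confirmed the conjecture for
generalized Wallach spaces. That work is the closest to ours. Its finiteness
criterion depends on the structure constants, whereas
Theorem~\ref{thm:criterion} holds for all values of them.

On a fixed smooth very affine variety, a monomial with general exponents has
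finitely many critical points \cite{Huh13}. The role of the hyperplanes
orthogonal to boundary valuations is studied in \cite{SV23}. We use the same
mechanism, with one additional concern: in a family of homogeneous spaces the
variety moves together with the exponents, so the exceptional hyperplanes must be
bounded independently of the variety. The strategy of excluding a continuum of
solutions through its behaviour at infinity, and the aim of an exceptional set of
codimension two, are taken from the work of Hampton and Moeckel \cite{HM06} and
of Albouy and Kaloshin \cite{AK12} on central configurations.

\subsection{Conventions}

Varieties are reduced and defined over $\CC$. The dimension of a real
semialgebraic set is its real dimension, and such a set is finite exactly when
its dimension is at most zero. For $\chi\in\ZZ^\ell$ we write
$x^\chi=\prod_ix_i^{\chi_i}$. The standard basis of $\ZZ^\ell$ is
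$e_1,\dots,e_\ell$, and the standard pairing is $\langle\ ,\ \rangle$.

\section{Invariant metrics and the Einstein equations}\label{sec:equations}

This section fixes the form of the equations and derives two properties of their
solution set. Throughout, $M$ satisfies Assumption~\ref{ass}.

Define $b_i$ by requiring that the Killing form equal $-b_iQ$ on $\fm_i$. The
\emph{structure constants} are
\[
[ijh]=\sum Q([X,Y],Z)^2,
\]
where $X,Y,Z$ run through $Q$-orthonormal bases of $\fm_i,\fm_j,\fm_h$. They are
nonnegative and symmetric in the three indices. By \cite{WZ86,PS97}, the metric
with coordinates $x$ has scalar curvature
\begin{equation}\label{eq:scal}
S(x)=\frac12\sum_i\frac{b_id_i}{x_i}-\frac14\sum_{i,j,h}[ijh]\frac{x_h}{x_ix_j},
\end{equation}
and its Ricci endomorphism acts on $\fm_h$ by the scalar
\begin{equation}\label{eq:ricci}
R_h(x)=\frac{b_h}{2x_h}+\frac1{4d_h}\sum_{i,j}[ijh]\frac{x_h}{x_ix_j}
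-\frac1{2d_h}\sum_{i,j}[ijh]\frac{x_j}{x_ix_h}.
\end{equation}
The Einstein variety is defined by $R_1=\dots=R_\ell=1$. By Bochner's theorem, a
compact homogeneous metric with nonpositive Ricci curvature has parallel Killing
fields, and so is a flat torus. Every other invariant Einstein metric therefore
has a unique multiple in $E_+(M)$.

Comparing \eqref{eq:scal} with \eqref{eq:ricci}, we may write the equations of
$E(M)$ as
\begin{equation}\label{eq:log}
x_h\frac{\partial S}{\partial x_h}=-d_h,\qquad h=1,\dots,\ell .
\end{equation}

\begin{lemma}\label{lem:volume}
The monomial $x^d=\prod_ix_i^{d_i}$ is constant on each irreducible component $W$
of $E(M)$.
\end{lemma}

\begin{proof}
The function $S$ is homogeneous of degree $-1$. Summing \eqref{eq:log} over $h$
shows that $S=\sum_hd_h$ on $E(M)$. Hence $dS$ restricts to zero on the smooth
locus of $W$. By \eqref{eq:log}, this restriction is $-\sum_hd_h\,dx_h/x_h$. So
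the logarithmic differential of $x^d$ vanishes on the smooth locus, which is
connected and dense in $W$.
\end{proof}

Embed $(\CC^*)^\ell$ in $\CC^{2\ell}\subset\PP^{2\ell}$ by the coordinates $x_i$
and $y_i=1/x_i$. We write $\overline W$ for the closure of a component $W$ in
$\PP^{2\ell}$.

\begin{lemma}\label{lem:degree}
Every irreducible component $W$ of $E(M)$ satisfies $\deg\overline W\le6^\ell$.
\end{lemma}

\begin{proof}
In $\CC^{2\ell}$, the set $E(M)$ is cut out by the $\ell$ quadrics $x_iy_i=1$ and
the $\ell$ equations $R_h=1$. By \eqref{eq:ricci}, the latter have degree at most
three in $(x,y)$. Thus $\overline W$ is an irreducible component of an
intersection of projective hypersurfaces whose degrees have product at most
$2^\ell3^\ell$. By B\'ezout's inequality \cite[Example~8.3.1]{Ful98}, this product
bounds the sum of the degrees of all irreducible components, of whatever
dimension.
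\end{proof}

\section{Components of the Einstein variety}\label{sec:components}

We now prove Theorem~\ref{thm:criterion}. Given an irreducible component $W$ of
$E(M)$, let $\widetilde W$ be the normalization of $\overline W$. It is a normal
projective variety, so a nonzero rational function on $W$ is constant as soon as
it has order zero along every prime divisor of $\widetilde W$.

\begin{proposition}\label{prop:coset}
Let $W$ be an irreducible component of $E(M)$. If $\chi\in\ZZ^\ell$ is orthogonal
to $L(M)$, then $x^\chi$ is constant on $W$.
\end{proposition}

\begin{proof}
We may assume that $e=\dim W\ge1$. Let $\eta$ be the pullback of the hyperplane
class to $\widetilde W$. It is ample, and $\eta^e=\deg\overline W$. A linear form
that does not vanish on $\overline W$ pulls back to an effective divisor
$\sum_Da_DD$ with
\[
\sum_Da_D\,(D\cdot\eta^{e-1})=\deg\overline W .
\]
Each number $D\cdot\eta^{e-1}$ is a positive integer. Hence $0\le a_D\le6^\ell$
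by Lemma~\ref{lem:degree}.

Each $x_i$ is a quotient of two such linear forms. For every prime divisor $D$,
the vector
\[
v^D=(\ord_Dx_1,\dots,\ord_Dx_\ell)
\]
is therefore short. By Lemma~\ref{lem:volume} we have
$\langle d,v^D\rangle=\ord_Dx^d=0$, so $v^D\in L(M)$. It follows that
$\ord_Dx^\chi=\langle\chi,v^D\rangle=0$ for all $D$, and $x^\chi$ is constant.
\end{proof}

For positive solutions we gain one more dimension, by using the sign of the
structure constants.

\begin{lemma}\label{lem:nolines}
Let $x\in\RR_{>0}^\ell$ and $v\in\RR^\ell$. If the point
$(x_1e^{uv_1},\dots,x_\ell e^{uv_\ell})$ lies in $E(M)$ for all $u$ in an open
interval, then $v=0$.
\end{lemma}

\begin{proof}
Write \eqref{eq:scal} as $S=\sum_\alpha c_\alpha x^{\mu_\alpha}$, without
collecting terms. There are terms with $\mu_\alpha=-e_i$, and terms with
$\mu_\alpha=e_h-e_i-e_j$ and $c_\alpha\le0$. Along the given curve, \eqref{eq:log}
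reads
\[
\sum_\alpha c_\alpha x^{\mu_\alpha}e^{u\langle\mu_\alpha,v\rangle}\mu_\alpha=-d .
\]
Exponentials with distinct rates are linearly independent on any interval. The
terms of rate zero thus give
\begin{equation}\label{eq:ratezero}
\sum_{\alpha:\ \langle\mu_\alpha,v\rangle=0}c_\alpha x^{\mu_\alpha}\mu_\alpha=-d .
\end{equation}

Pair \eqref{eq:ratezero} with the vector $(|v_1|,\dots,|v_\ell|)$. A term of the
first kind has $v_i=0$, and contributes nothing. A term of the second kind has
$v_h=v_i+v_j$, and contributes
\[
c_\alpha x^{\mu_\alpha}\big(|v_h|-|v_i|-|v_j|\big)\ge0 .
\]
We obtain $-\sum_id_i|v_i|\ge0$, which forces $v=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:criterion}}]
Put $L=L(M)$ and $\rho=\rho(M)$. Let $T\subseteq(\CC^*)^\ell$ be the subtorus
defined by $x^\chi=1$ for all $\chi\in\ZZ^\ell$ orthogonal to $L$. It has
dimension $\rho$. By Proposition~\ref{prop:coset}, each component $W$ of $E(M)$
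lies in a translate of $T$. This is the first inequality, and it implies the
second when $\rho=0$.

Let $\rho\ge1$, and suppose that $W$ contains a positive point $x$. Then
$W\cap\RR_{>0}^\ell$ is a semialgebraic subset of the $\rho$-dimensional manifold
$x\cdot\exp(L\otimes\RR)$. If it had dimension $\rho$, it would contain an open
subset of this manifold. It would then contain an arc as in
Lemma~\ref{lem:nolines} with $v\ne0$, which is impossible. As $E(M)$ has finitely
many components, the second inequality follows.
\end{proof}

\section{Proof of the finiteness theorems}\label{sec:proofs}

\subsection{Flag manifolds and short quadrics}\label{sec:quadrics}

Let $M=\Fl_\FF(n)$. By Lemma~\ref{lem:appflag}, Assumption~\ref{ass} holds. There
is one summand $\fm_{ij}=\fm_{ji}$ for each pair $i\ne j$, of dimension
$(\dim_\RR\FF)\,n_in_j$. The nonzero structure constants are exactly those of the
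triples $\fm_{ij},\fm_{ih},\fm_{jh}$ with $i,j,h$ distinct. By \eqref{eq:ricci},
the Einstein equation of the pair $\{i,j\}$ is
\begin{equation}\label{eq:flag}
\frac{b_{ij}}{2x_{ij}}+\sum_{h\ne i,j}\kappa_{ij}^h
\left(\frac{x_{ij}}{x_{ih}x_{jh}}-\frac{x_{ih}}{x_{ij}x_{jh}}
-\frac{x_{jh}}{x_{ij}x_{ih}}\right)=1,
\end{equation}
with constants $\kappa_{ij}^h>0$. Their values will not matter.

To $v=(v_{ij})\in\QQ^\ell$ we attach the quadratic form
\[
q_v=\sum_{i<j}v_{ij}N_iN_j\in\QQ[N_1,\dots,N_k].
\]
We call $q_v$ a \emph{short quadric} if $v$ is short and nonzero. The nonzero
short relations of $M$ correspond to the short quadrics that vanish at $n$.

\begin{definition}\label{def:Z}
For each set of short quadrics, take the irreducible components of codimension at
least two of its common zero locus in $\CC^k$. We define $Z_k$ to be the union of
all these components.
\end{definition}

There are finitely many short quadrics. Hence $Z_k$ is a closed algebraic cone of
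codimension at least two, and it does not depend on $\FF$. Away from $Z_k$, one
case is left open by Theorem~\ref{thm:criterion}. It is settled by the next
proposition, which is proved in Section~\ref{sec:linear}.

\begin{proposition}\label{prop:linear}
Let $a=\sum_ia_iN_i$ be a nonzero rational linear form with $a(n)=0$. Suppose that
$a$ divides $q_v$ for every $v\in L(M)$. Then every irreducible component of
$E(M)$ that meets $\RR_{>0}^\ell$ is a point.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:flags}}]
The hypothesis of~(1) says that $\rho(M)=0$, so (1) follows from
Theorem~\ref{thm:criterion}.

For~(2), let $n\notin Z_k$. A semisimple group acts transitively on $M$, so $M$ is
not a torus, and we need to show that $E_+(M)$ is finite. By
Theorem~\ref{thm:criterion}, we may assume that $\rho(M)\ge2$. Consider the common
zero locus of the short quadrics that vanish at $n$. A component of it through $n$
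has codimension one, because $n\notin Z_k$. So these quadrics have a common
irreducible factor $a\in\CC[N_1,\dots,N_k]$ with $a(n)=0$.

Two of the quadrics are not proportional. Hence $a$ is linear and is their
greatest common divisor, which may be taken to be rational. Since $L(M)$ is
spanned by short relations, $a$ divides $q_v$ for all $v\in L(M)$.
Proposition~\ref{prop:linear} now shows that $E_+(M)$ is finite.
\end{proof}

\subsection{Quadrics with a common linear factor}\label{sec:linear}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:linear}}]
We scale $a$ so that the $a_i$ are coprime integers. Since $a(n)=0$ and all $n_i$
are positive, the $a_i$ take both signs. After replacing $a$ by $-a$ if necessary,
the numbers
\[
p=\max_ia_i,\qquad q=-\min_ia_i
\]
satisfy $p\ge q>0$. Let $A=\{i: a_i\ne0\}$, and let $B$ be its complement in
$\{1,\dots,k\}$. Let $W$ be a component of $E(M)$ that contains a positive point.

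We first describe the coordinates on $W$. For $v\in L(M)$, write
$q_v=a\cdot\sum_j\lambda_jN_j$. The coefficient of $N_i^2$ in $q_v$ is zero, so
$\lambda_i=0$ for $i\in A$. Therefore $v_{ij}=a_i\lambda_j$ for $i\in A$ and
$j\in B$, while $v_{ij}=0$ if $i$ and $j$ lie both in $A$ or both in $B$. Choose
integers $\gamma_i$ with $\sum_{i\in A}\gamma_ia_i=1$, and put
\[
t_j=\prod_{i\in A}x_{ij}^{\gamma_i},\qquad j\in B .
\]
For $i\in A$ and $j\in B$, the exponent vector of $x_{ij}t_j^{-a_i}$ is orthogonal
to $L(M)$. By Proposition~\ref{prop:coset}, on $W$ we have
\begin{equation}\label{eq:param}
x_{ij}=
\begin{cases}
c_{ij}\,t_j^{a_i},& i\in A,\ j\in B,\\
c_{ij},& i,j\in A\ \text{ or }\ i,j\in B,
\end{cases}
\end{equation}
for some constants $c_{ij}$. Evaluating at a positive point shows that all
$c_{ij}$ are positive.

Suppose that $W$ is not a point. Then some $t_j$ is nonconstant, and so has
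nonzero order along a prime divisor $D$ of $\widetilde W$. Call $-\ord_Df$ the
\emph{growth} of a rational function $f$. Let $\tau_j$ be the growth of $t_j$, and
put $\beta=\max_{j\in B}|\tau_j|>0$. If one summand of a sum has positive growth,
larger than that of all other summands, then the sum is not constant. We find such
a summand in one of the equations \eqref{eq:flag}.

\smallskip
\emph{Case 1: $p>q$.} Choose $i\in A$ with $a_i=-q$ and $j\in B$ with
$|\tau_j|=\beta$. Substitute \eqref{eq:param} into the equation of the pair
$\{i,j\}$. The first term has growth at most $q\beta$. For
$h\in B\setminus\{j\}$, the three terms indexed by $h$ are constant multiples of
monomials $t_j^{\pm q}t_h^{\pm q}$, so their growth is at most
$2q\beta<(p+q)\beta$.

For $h\in A\setminus\{i\}$, the three terms indexed by $h$ are positive multiples
of
\[
t_j^{-(q+a_h)},\qquad -t_j^{\,q-a_h},\qquad -t_j^{\,q+a_h}.
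\]
Here $|q-a_h|\le\max\{2q,\,p-q\}<p+q$. Also $0\le q+a_h\le p+q$, and the upper
bound is attained exactly when $a_h=p$. Such an index $h$ exists.

If $\tau_j>0$, the terms of largest growth are therefore negative multiples of the
single monomial $t_j^{p+q}$. If $\tau_j<0$, they are positive multiples of
$t_j^{-(p+q)}$. In both cases their sum has growth $(p+q)\beta$, and all other
terms have smaller growth. This contradicts \eqref{eq:flag}.

\smallskip
\emph{Case 2: $p=q$.} Let $j,j'\in B$ be distinct. In the equation of the pair
$\{j,j'\}$, the first term and the terms indexed by $h\in B$ are constant. The
terms indexed by $h\in A$ are positive multiples of
\[
(t_jt_{j'})^{-a_h},\qquad -(t_j/t_{j'})^{a_h},\qquad -(t_j/t_{j'})^{-a_h}.
\]
The equation thus says that $F_1(t_jt_{j'})-F_2(t_j/t_{j'})$ is constant, where
$F_1$ and $F_2$ are Laurent polynomials in one variable. Both have highest
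exponent $p$ and lowest exponent $-p$, since their terms have positive
coefficients and cannot cancel.

If $f$ has growth $\tau\ne0$, then $F_1(f)$ and $F_2(f)$ have growth $p|\tau|$. If
$f$ has growth zero, they have growth at most zero. The equation therefore
requires $|\tau_j+\tau_{j'}|=|\tau_j-\tau_{j'}|$, that is, $\tau_j\tau_{j'}=0$. We
conclude that exactly one index $j\in B$ has $\tau_j\ne0$.

Now choose $i,i'\in A$ with $a_i=p$ and $a_{i'}=-p$. In the equation of the pair
$\{i,i'\}$, each $h\in B$ contributes one negative multiple of $t_h^{2p}$ and one
of $t_h^{-2p}$, and all remaining terms are constant. Exactly one of these terms
has positive growth. This again contradicts \eqref{eq:flag}, so $W$ is a point.
\end{proof}

\subsection{Isotropy groups with unitary factors}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:classical}}]
Assume that all $n_i\ge2$. Lemma~\ref{lem:appclassical} shows that
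Assumption~\ref{ass} holds, and expresses the dimensions of the summands as
polynomials in $(n,m)$. The summands $\fm_{ij}^+$ and $\fm_{ij}^-$ have the same
dimension. Apart from these repetitions, the quadratic parts of the polynomials
are multiples of distinct monomials. So the linear relations among the polynomials
form the space $L_0$ spanned by the vectors $e_{ij}^+-e_{ij}^-$, $1\le i<j\le r$.

Let $P$ be the product of $\prod_i(n_i-1)$ and of the polynomials
$\langle v,d\rangle$, where $v$ runs through the short vectors outside $L_0$. Then
$P\ne0$, and $P(n,m)\ne0$ implies $L(M)\subseteq L_0$.

Fix such a space $M$ and a component $W$ of $E(M)$. By
Proposition~\ref{prop:coset}, the products $x_{ij}^+x_{ij}^-$ are constant on $W$,
and so are all coordinates other than the $x_{ij}^\pm$. If $r\le1$, then $W$ is a
point. For $r\ge2$, the function field of $W$ is algebraic over the field
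generated by the functions
\[
f_{ij}=f_{ji}=\frac{x_{ij}^+}{x_{ij}^-}+\frac{x_{ij}^-}{x_{ij}^+},
\qquad 1\le i<j\le r .
\]

Let $\theta_{ij}$ be the structure constant of $\fm_{ii},\fm_{ij}^+,\fm_{ij}^-$. By
Lemma~\ref{lem:appclassical} it is positive, and no other triple with nonzero
structure constant contains both $\fm_{ii}$ and a summand $\fm_{jh}^\pm$. By
\eqref{eq:ricci}, this triple contributes
\[
\frac{\theta_{ij}}{2d_{ii}}
\left(\frac{x_{ii}}{x_{ij}^+x_{ij}^-}-\frac{f_{ij}}{x_{ii}}\right)
\]
to the Einstein equation of $\fm_{ii}$. All other terms of that equation are
constant on $W$. We obtain
\begin{equation}\label{eq:linearf}
\sum_{j\ne i}\theta_{ij}f_{ij}=\text{constant},\qquad i=1,\dots,r .
\end{equation}

For $r=2$ this makes $f_{12}$ constant. For $r\ge3$, take the minor of
\eqref{eq:linearf} belonging to the unknowns
$f_{12},f_{13},f_{23},f_{14},\dots,f_{1r}$. Up to sign, it equals
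\[
(\theta_{12}\theta_{23}\theta_{31}+\theta_{13}\theta_{21}\theta_{32})
\prod_{j=4}^r\theta_{j1}>0 .
\]
The system has rank $r$, and hence $\dim W\le\binom r2-r=r(r-3)/2$.
\end{proof}

\appendix

\section{Isotropy representations of the classical spaces}\label{app}

The two lemmas below are standard. We include the proofs in order to cover small
block sizes and disconnected groups.

\begin{lemma}\label{lem:appflag}
The isotropy representation of $\Fl_\FF(n)$ is a sum of pairwise inequivalent
irreducible representations $\fm_{ij}$, $i<j$, of dimensions
$(\dim_\RR\FF)\,n_in_j$. A structure constant is nonzero if and only if it belongs
to a triple $\fm_{ij},\fm_{ih},\fm_{jh}$ with $i,j,h$ distinct.
\end{lemma}

\begin{proof}
View $\fg$ as the skew-Hermitian matrices over $\FF$, with
$Q(X,Y)=-\operatorname{Re}\operatorname{tr}XY$. Let $\fm_{ij}$ consist of the
matrices supported in the blocks $(i,j)$ and $(j,i)$. It is the space of
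$n_i\times n_j$ matrices, with the action $X\mapsto g_iXg_j^{-1}$.

A nonzero invariant real subspace is stable under changing the sign of one row or
one column. It therefore contains a matrix with a single nonzero entry. Applying
permutations and unit scalars, we see that it is all of $\fm_{ij}$. The element
$-1$ of the $h$-th factor of $H$ acts nontrivially on $\fm_{ij}$ exactly when
$h\in\{i,j\}$, so the summands are inequivalent.

Block multiplication gives $[\fm_{ij},\fm_{ij}]\subseteq\fh$ and
$0\ne[\fm_{ij},\fm_{jh}]\subseteq\fm_{ih}$ for distinct $i,j,h$. Summands indexed
by disjoint pairs commute. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:appclassical}
Let $M$ be one of the spaces \eqref{eq:families}, with all $n_i\ge2$. Its isotropy
representation is a sum of pairwise inequivalent irreducible representations,
whose dimensions are as follows.
\[
\begin{array}{c|cccc}
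 & \fm_{ii} & \fm_{ij}^{\pm}\ (i<j) & \fm_{ia} & \fm_{ab}\ (a<b)\\ \hline
\text{orthogonal} & n_i(n_i-1) & 2n_in_j & 2n_im_a & m_am_b\\
\text{symplectic} & n_i(n_i+1) & 2n_in_j & 4n_im_a & 4m_am_b
\end{array}
\]
Here $i,j$ index the unitary factors, $a,b$ index the other factors, and
$\fm_{ji}^\pm=\fm_{ij}^\pm$. A triple that contains $\fm_{ii}$ and some summand
$\fm_{jh}^\pm$ has nonzero structure constant if and only if it is of the form
$\fm_{ii},\fm_{ij}^+,\fm_{ij}^-$.
\end{lemma}

\begin{proof}
Let $V_i$ be the standard representation of $U(n_i)$, and let $V'_a$ be the
standard complex representation of $O(m_a)$ or $Sp(m_a)$. Write $\Sigma$ for
$\Lambda^2$ in the orthogonal case and for $S^2$ in the symplectic case. Then
\[
\fg\otimes\CC=\Sigma\Big(\bigoplus_i(V_i\oplus V_i^*)\oplus\bigoplus_aV'_a\Big),
\]
and $\fh\otimes\CC$ is the sum of the modules $V_i\otimes V_i^*$ and $\Sigma V'_a$.
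The remaining constituents are the modules $V'_a\otimes V'_b$, together with
\[
\Sigma V_i,\qquad V_i\otimes V_j,\qquad V_i\otimes V_j^*,\qquad V_i\otimes V'_a
\]
and their duals. They are irreducible, and the central subgroup
$U(1)^r\times\{\pm1\}^s$ of $H$ acts on them by distinct characters.

Complex conjugation preserves $V'_a\otimes V'_b$, whose real form is $\fm_{ab}$. It
exchanges each of the four displayed modules with its dual, and the real forms of
the four resulting sums are $\fm_{ii}$, $\fm_{ij}^+$, $\fm_{ij}^-$ and $\fm_{ia}$.
This gives the decomposition and the table.

Let $\epsilon_1,\dots,\epsilon_r$ be the basic characters of $U(1)^r$. The weights
of the four types of summand are $\pm2\epsilon_i$,
$\pm(\epsilon_i\pm\epsilon_j)$, $\pm\epsilon_i$ and $0$. A structure constant can
be nonzero only if three weights, one from each summand, add up to zero. If
$2\epsilon_i$ is a sum of two weights, one of which has the second type, then these
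weights are $\epsilon_i+\epsilon_j$ and $\epsilon_i-\epsilon_j$ for some $j$.
Conversely, the bracket
\[
(V_i\otimes V_j)\times(V_i\otimes V_j^*)\longrightarrow\Sigma V_i
\]
is a nonzero multiple of the contraction of $V_j$ with $V_j^*$, followed by the
projection $V_i\otimes V_i\to\Sigma V_i$. It is nonzero because $n_i\ge2$.
\end{proof}

\end{document}
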